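\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Units in an Isogeny Class of Elliptic Curves:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmid proved that, for a singular modulus $\alpha$, an isogeny class of
elliptic curves without complex multiplication contains only finitely many
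$j$--invariants for which $j-\alpha$ is a unit, with an effective bound on the
degree of the isogeny. We give a short proof, also effective, which does not
use Serre's open image theorem. It compares the size of $(j-\alpha)\Delta$ at
the complex places with the norm of the discriminant $\Delta$.
\end{abstract}

\section{Introduction}

All number fields are subfields of $\C$, and isogenies are taken over $\C$. For
a non--zero element $x$ of a number field $F$ we put
\[
  \mu(x)=\frac1{[F:\Q]}\sum_{\sigma\colon F\to\C}\log|\sigma(x)|
        =\frac{\log|N_{F/\Q}(x)|}{[F:\Q]} .
\]
Enlarging $F$ does not change this value. We have $\mu(xy)=\mu(x)+\mu(y)$, and
$\mu$ takes the same value at conjugate numbers. It is non--negative on
non--zero algebraic integers and vanishes on units.

A lattice $L\subset\C$ is the period lattice of the curve
$y^2=4x^3-g_2(L)x-g_3(L)$. We write $\Delta=g_2^3-27g_3^2$ and
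$j=1728g_2^3/\Delta$, so that $\Delta(\omega L)=\omega^{-12}\Delta(L)$. For
$\tau$ in the upper half--plane $\HH$, the values at $\Z\tau+\Z$ are denoted by
$\Delta(\tau)$ and $j(\tau)$. A \emph{singular modulus} is the $j$--invariant
of a curve with complex multiplication (CM), that is, a value $j(\xi)$ with
$\xi$ imaginary quadratic. Singular moduli are algebraic integers, and their
conjugates are again singular moduli.

Habegger \cite{Hab} showed that only finitely many singular moduli are units,
and Bilu, Habegger and K\"uhne \cite{BHK} showed that none is. Schmid
\cite{Sch} obtained the following two analogues for an isogeny class.

\begin{theorem}\label{thm:unit}
Let $E_0$ be an elliptic curve without CM. Among the $j$--invariants of the
curves isogenous to $E_0$, only finitely many are algebraic units.
\end{theorem}

\begin{theorem}\label{thm:translate}
Let $E_0$ be an elliptic curve without CM and let $\alpha$ be a singular
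modulus. If $E$ is isogenous to $E_0$ and $j(E)-\alpha$ is an algebraic unit,
then the minimal degree of an isogeny $E_0\to E$ is bounded effectively in
terms of $j(E_0)$ and $\alpha$. In particular, only finitely many $j(E)$ occur.
\end{theorem}

The first theorem, with an effective bound, is the case $\alpha=0$ of the
second. We deduce both from a lower bound for the norm.

\begin{theorem}\label{thm:norm}
Let $E_0$ and $\alpha$ be as above, and suppose that $j_0=j(E_0)$ is an
algebraic integer. There is an effectively computable
$\kappa=\kappa(j_0,\alpha)$ such that
\[
  \mu\bigl(j(E_0/C)-\alpha\bigr)\ge 2\log N-\kappa
\]
for every $N\ge1$ and every cyclic subgroup $C\subset E_0$ of order $N$.
\end{theorem}

Here is the idea. Write $E_0=\C/L_0$ and $E_0/C=\C/L$ with $[L:L_0]=N$. The
form $(j-\alpha)\Delta$ has weight $12$, so its value at $L$ carries a factor
$N^6$. Its zeros have order at most $3$. A factor $N^3$ therefore survives
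unless the point of $\HH$ attached to $L$ is within about $1/N$ of a zero. At
that scale a $2\times2$ determinant shows that very few conjugates are
affected (Section~\ref{sec:points}). On the other hand, a classical product
formula gives $\mu(\Delta(L))\le\log N+O(1)$ (Section~\ref{sec:disc}). The
remaining $N^2$ must come from $j-\alpha$ (Section~\ref{sec:end}).

The proof in \cite{Sch} works at distance $(\log N)^{-12}$ from the zeros. It
needs a long count of lattice points near ellipses, Serre's open image theorem
in Lombardo's effective form \cite{Lom}, Autissier's formula for average
Faltings heights \cite{Aut}, and a comparison of Faltings and Weil heights. We
use none of these. We quote two general results, and both already underlie
\cite{Sch}. One is David's bound for linear forms in periods
(Theorem~\ref{thm:david}). The other is the isogeny estimate
(Theorem~\ref{thm:isogeny}), which is the starting point of \cite{Lom}. All
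constants implied by $O$, $\ll$ and $\gg$ are effectively computable. Unlike
Schmid, we do not work out their numerical values.

Several ideas are borrowed. Treating the conjugates close to $\alpha$
separately, by means of linear forms in periods, follows \cite{Hab} and
\cite{Sch}. Charles \cite{Cha} evaluates $(j-\alpha)\Delta$ on full Hecke
orbits, and also uses the principle that two very good approximations by Hecke
points produce a nearby CM point. Proposition~\ref{prop:disc} amounts to a weak
form of the growth of the Faltings height found by Szpiro and Ullmo \cite{SU},
and Lemma~\ref{lem:factor} is a counterpart of the averaging formulas in
\cite{SU} and \cite{Aut}. The simplification comes from counting at the scale
$1/N$ and from bounding $\Delta(L)$ one prime power at a time. With these two
changes, Galois orbits whose size is a small power of $N$ are enough.

\section{Isogenous points near a CM point}\label{sec:points}

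Fix $\tau_0\in\HH$ such that $j(\tau_0)$ is algebraic and is not a singular
modulus, and fix an imaginary quadratic $\xi\in\HH$. Up to the end of
Lemma~\ref{lem:count}, constants depend only on $\tau_0$ and $\xi$.

The following statement is Th\'eor\`eme~2.1 of \cite{Dav}, in a weakened form,
for the periods $\omega$ and $\omega\tau_0$ of a Weierstrass curve over a
number field. Bounds of this type go back to \cite[Chapter~I]{Mas}.

\begin{theorem}[David]\label{thm:david}
Let $H\ge2$, and let $a,b,c,d$ be integers of absolute value at most $H$. If
$\Lambda=(a-c\xi)\tau_0+(b-d\xi)$ is not zero, then
$\log|\Lambda|\ge-O((\log H)^4)$, with an effective constant.
\end{theorem}

Let $\M_N$ be the set of integral $2\times2$ matrices of determinant $N$.

\begin{lem}\label{lem:count}
There is an effective $\delta>0$ such that the following holds for all $N\ge2$.
\begin{enumerate}
\item Every $M\in\M_N$ satisfies $\log|M\tau_0-\xi|\ge-O((\log N)^4)$.
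\item Only $O(N^{1/4})$ matrices $M\in\M_N$ satisfy $|M\tau_0-\xi|<\delta/N$.
\end{enumerate}
\end{lem}

\begin{proof}
We will take $\delta\le\frac12\Im\xi$. In both parts it is then enough to
consider matrices
$M=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ with
$|M\tau_0-\xi|\le\frac12\Im\xi$. The formula
$\Im(M\tau_0)=N\Im(\tau_0)/|c\tau_0+d|^2$ gives $|c\tau_0+d|\ll\sqrt N$, and
hence $|a\tau_0+b|=|M\tau_0|\,|c\tau_0+d|\ll\sqrt N$. As $\tau_0$ is not real,
all entries of $M$ are $O(\sqrt N)$.

Put $u=a-c\xi$ and $v=b-d\xi$. The pair $(u,v)$ determines $M$, and expanding
gives
\begin{equation}\label{eq:uv}
  u\tau_0+v=(c\tau_0+d)(M\tau_0-\xi),\qquad \Im(u\bar v)=N\Im\xi .
\end{equation}
We have $M\tau_0\ne\xi$ because $\tau_0\notin\Q(\xi)$. So (i) follows from the
first identity and Theorem~\ref{thm:david}.

For (ii), fix one matrix $M$ satisfying the inequality. Let $M'$ be any matrix
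satisfying it, with associated pair $(u',v')$. By the first identity in
\eqref{eq:uv},
\[
  |uv'-u'v|=|u(u'\tau_0+v')-u'(u\tau_0+v)|
  \ll\sqrt N\cdot\sqrt N\cdot\frac\delta N=\delta .
\]
Let $\OO$ be the ring of integers of $\Q(\xi)$, and choose an integer $m\ge1$
with $m\xi\in\OO$. Then $m^2(uv'-u'v)$ lies in $\OO$, whose non--zero elements
have absolute value at least $1$. We can therefore fix $\delta$, independently
of $N$, so small that $uv'=u'v$. This means that $(u',v')=t(u,v)$ for some
$t\in\C$, and the second identity in \eqref{eq:uv} gives $u\ne0$ and $|t|=1$.

Thus $M'$ is determined by $mu'$, which is an element of $\OO$ of the fixed
norm $n=|mu|^2\ll N$. The ring $\OO$ has at most $6$ units and at most
$\sigma_0(n)$ ideals of norm $n$, where $\sigma_0$ counts divisors. So there
are at most $6\sigma_0(n)\ll N^{1/4}$ possibilities for $M'$.
\end{proof}

\begin{prop}\label{prop:arch}
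Let $L_0$ be a lattice such that $j(L_0)$ is algebraic and is not a singular
modulus. Let $\beta$ be a singular modulus, and put $f=(j-\beta)\Delta$. For
each $N\ge2$ there is a set $S_N$ of $O(N^{1/4})$ complex numbers such that
every lattice $L\supset L_0$ with $[L:L_0]=N$ satisfies
\[
  \log|f(L)|\ge
  \begin{cases}
    3\log N-O(1)&\text{if } j(L)\notin S_N,\\
    -O((\log N)^4)&\text{in all cases.}
  \end{cases}
\]
The constants depend only on $L_0$ and $\beta$.
\end{prop}

\begin{proof}
Let $\F$ be the standard closed fundamental domain of $\SL_2(\Z)$. Write
$L_0=\omega_0(\Z\tau_0+\Z)$ and $L=\omega(\Z\tau+\Z)$ with $\tau_0,\tau\in\F$.
Since $NL$ is a sublattice of index $N$ in $L_0$, we have $\tau=M\tau_0$ for
some $M\in\M_N$. Comparing covolumes gives
$N|\omega|^2\Im\tau=|\omega_0|^2\Im\tau_0$. As $\Im\tau\ge\sqrt3/2$, we get
$|\omega|^{-2}\gg N$, and so
\[
  |f(L)|=|\omega|^{-12}|f(\tau)|\gg N^6|f(\tau)| .
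\]

The function $f$ is holomorphic on $\HH$ and tends to $(2\pi)^{12}$ at
$i\infty$. Its zeros in $\F$ are the one or two points $\xi$ with
$j(\xi)=\beta$. They are imaginary quadratic and have order at most $3$. Hence
\[
  |f(\tau)|\gg\min\Bigl\{1,\ \min_\xi|\tau-\xi|\Bigr\}^3
  \qquad\text{on }\F .
\]
The constant can be computed from the $q$--expansion near $i\infty$, the Taylor
expansion near each $\xi$, and a numerical lower bound for $|f|$ on the compact
set that remains.

Now apply Lemma~\ref{lem:count} to each $\xi$. Part (i) gives the second bound.
Let $S_N$ consist of the values $j(M\tau_0)$ for the matrices counted in part
(ii). If $j(L)\notin S_N$, then $|\tau-\xi|\gg1/N$ for each $\xi$, and so
$|f(L)|\gg N^6N^{-3}$.
\end{proof}

\section{Bounding the discriminant}\label{sec:disc}

Let $E_0\colon y^2=4x^3-g_2x-g_3$ be a curve without CM over a number field
$K$, with period lattice $L_0$. We assume that its invariant $j_0$ is an
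algebraic integer. In this section constants depend only on $E_0$ and $K$.

For a finite subgroup $C$ of $E_0(\C)=\C/L_0$, let $L_C$ be its preimage in
$\C$, and put
\[
  j_C=j(L_C),\qquad \Delta_C=\Delta(L_C),\qquad \Delta_0=\Delta(L_0).
\]
The curve with period lattice $L_C$ has an algebraic description. It is the
only curve of the form $y^2=4x^3-ax-b$ that receives an isogeny from $E_0$
which has kernel $C$ and pulls $dx/y$ back to $dx/y$. Indeed, such an isogeny
is induced by the identity map of $\C$. Consequently, every automorphism
$\sigma$ of the field $\C$ takes the numbers $j_C,\Delta_C$ attached to
$(E_0,C)$ to those attached to $(E_0^\sigma,\sigma C)$. In particular,
\begin{equation}\label{eq:galois}
  \sigma(j_C)=j_{\sigma C}\quad\text{and}\quad
  \sigma(\Delta_C)=\Delta_{\sigma C}
  \qquad\text{if $\sigma$ is the identity on $K$.}
\end{equation}
Since $E_0$ has finitely many subgroups of each order, $j_C$ and $\Delta_C$ are
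algebraic.

Our only information on the size of Galois orbits comes from the isogeny
estimate of Masser and W\"ustholz \cite{MW}. We use it in the form of
\cite[Th\'eor\`eme~1.4]{GR}.

\begin{theorem}[Gaudron--R\'emond]\label{thm:isogeny}
Let $E_1$ and $E_2$ be elliptic curves over a number field of degree $D$. If
they are isogenous over $\overline\Q$, then there is an isogeny between them
over $\overline\Q$ of degree at most $10^{13}D^2\max\{h_F(E_1),\log D,1\}^2$.
Here $h_F$ is the stable Faltings height.
\end{theorem}

\begin{lem}\label{lem:degree}
If $C$ is cyclic of order $N$, then $[K(j_C):K]\gg N^{1/3}$.
\end{lem}

\begin{proof}
As $E_0$ has no CM, $\Hom(E_0,E_0/C)$ is infinite cyclic. The quotient map
generates it, because its kernel contains no $E_0[n]$ with $n>1$. So $N$ is the
minimal degree of an isogeny between the two curves. Both have models over
$K(j_C)$, and Theorem~\ref{thm:isogeny} with $E_1=E_0$ gives
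$N\ll[K(j_C):\Q]^3$.
\end{proof}

The next lemma is classical; see \cite[Chapters~5 and~12]{Lang}. We recall its
proof.

\begin{lem}\label{lem:classical}
Let $L$ be a lattice such that $j(L)$ is an algebraic integer, and let $p$ be a
prime. Let $L'$ run over the $p+1$ lattices containing $L$ with index $p$. Then
all $j(L')$ and all $\Delta(L')/\Delta(L)$ are algebraic integers, and
\[
  \prod_{L'}\frac{\Delta(L')}{\Delta(L)}=\pm p^{12}.
\]
\end{lem}

\begin{proof}
We may take $L=\Z\tau+\Z$. The quotients are then
$p^{12}\Delta(p\tau)/\Delta(\tau)$ and $\Delta(\frac{\tau+k}p)/\Delta(\tau)$
for $0\le k<p$. As functions of $\tau$ they are holomorphic, have no zeros, and
are permuted by $\SL_2(\Z)$. Since
$\Delta(\tau)=(2\pi)^{12}q\prod_{n\ge1}(1-q^n)^{24}$ with $q=e^{2\pi i\tau}$,
they are Laurent series in $q^{1/p}$ whose coefficients are algebraic integers.
Their elementary symmetric functions are therefore polynomials in
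$j\in q^{-1}+\Z[[q]]$ whose coefficients are algebraic integers. This proves
that the quotients are integral, and the same argument applies to the $j(L')$.
The product is a polynomial in $j$ without zeros, so it is constant. The
leading coefficients of the series give its value
$p^{12}\prod_k e^{2\pi ik/p}=\pm p^{12}$.
\end{proof}

Applying the lemma along chains of subgroups with steps of prime index, we see
that every $j_C$ is an algebraic integer, and that
\begin{equation}\label{eq:divides}
  \Delta_C/\Delta_B\ \text{ is an algebraic integer dividing }\ [C:B]^{12}
  \qquad\text{whenever } B\subset C .
\end{equation}
For a cyclic subgroup $B$ of prime power order $p^k>1$ we define the algebraic
integer
\[
  r_B=\Delta_B/\Delta_{pB}.
\]

\begin{lem}\label{lem:factor}
The numbers $r_B$ have the following properties.
\begin{enumerate}
\item For each prime power $p^k>1$, the product of $r_B$ over all cyclic
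subgroups $B\subset E_0$ of order $p^k$ is $\pm p^{12}$.
\item If $C$ is cyclic, then $\Delta_C/\Delta_0$ is a unit times the product of
$r_B$ over the non--trivial subgroups $B\subset C$ of prime power order.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The case $k=1$ is Lemma~\ref{lem:classical}. Let $A$ be cyclic of order
$p^k>1$, and consider the $p+1$ subgroups that contain $A$ with index $p$. One
of them is $A+E_0[p]$. Its lattice is $L_A+p^{-1}L_0=p^{-1}L_{pA}$, which has
discriminant $p^{12}\Delta_{pA}$. The others do not contain $E_0[p]$, so they
are exactly the cyclic groups $B$ of order $p^{k+1}$ with $pB=A$.
Lemma~\ref{lem:classical} for $L_A$ thus reads
\[
  \frac{p^{12}}{r_A}\prod_{B}r_B=\pm p^{12},
  \qquad\text{that is,}\qquad \prod_{B}r_B=\pm r_A ,
\]
where $B$ runs over these $p$ groups. Multiplying over all $A$ takes us from
$k$ to $k+1$.

(ii) Let $C_p$ be the $p$--primary part of $C$. The product in question
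telescopes to $\prod_p\Delta_{C_p}/\Delta_0$. Consider a finite place above a
prime $\ell$. By \eqref{eq:divides}, the numbers $\Delta_C/\Delta_{C_\ell}$ and
$\Delta_{C_p}/\Delta_0$ for $p\ne\ell$ are units at this place. So
$\Delta_C/\Delta_0$ and the product both have the same valuation there as
$\Delta_{C_\ell}/\Delta_0$.
\end{proof}

\begin{prop}\label{prop:disc}
If $C$ is cyclic of order $N$, then $\mu(\Delta_C)\le\log N+O(1)$.
\end{prop}

\begin{proof}
Let $B$ run over the cyclic subgroups of order $p^k>1$. The numbers $\mu(r_B)$
are non--negative, and their sum is $12\log p$ by Lemma~\ref{lem:factor}(i). By
\eqref{eq:galois}, each $B$ has at least $[K(j_B):K]$ conjugates over $K$, and
these all give the same value of $\mu(r_B)$. Hence
\[
  \mu(r_B)\le\frac{12\log p}{[K(j_B):K]} .
\]
By Lemma~\ref{lem:degree} there is an effective $n_0$ such that the denominator
is at least $12$ whenever $p^k>n_0$. The group $C$ has exactly one subgroup of
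order $p^k$ for each $p^k\mid N$. So Lemma~\ref{lem:factor}(ii) gives
\[
  \mu(\Delta_C)\le\mu(\Delta_0)+\sum_{p^k\mid N}\log p+12\sum_{p^k\le n_0}\log p
  =\log N+O(1),
\]
where both sums run over prime powers $p^k>1$.
\end{proof}

\section{Units and translates}\label{sec:end}

We now combine the two propositions. The case $\alpha=0$ needs no separate
treatment.

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Choose a Weierstrass equation for $E_0$ over $K=\Q(j_0,\alpha)$, and keep the
notation of Section~\ref{sec:disc}. The algebraic integer $j_C-\alpha$ is not
zero, since $E_0/C$ has no CM. Thus $\mu(j_C-\alpha)\ge0$, and we may assume
$N\ge2$. Put
\[
  x=(j_C-\alpha)\Delta_C\qquad\text{and}\qquad F=K(j_C,\Delta_C).
\]

Let $\sigma\colon F\to\C$ be an embedding, and extend it to an automorphism of
$\C$. By the discussion before \eqref{eq:galois}, there is a lattice $L$,
containing the period lattice $L_0^\sigma$ of $E_0^\sigma$ with index $N$, such
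that
\[
  \sigma(j_C)=j(L)\qquad\text{and}\qquad
  \sigma(x)=\bigl(j(L)-\sigma(\alpha)\bigr)\Delta(L).
\]
The pair $(L_0^\sigma,\sigma(\alpha))$ satisfies the hypotheses of
Proposition~\ref{prop:arch}. It depends only on $\sigma|_K$, so it lies in a
finite set that is independent of $C$. Therefore
\begin{equation}\label{eq:good}
  \log|\sigma(x)|\ge3\log N-O(1),
\end{equation}
unless $\sigma(j_C)$ is one of $O(N^{1/4})$ exceptional numbers. In the
exceptional case, \eqref{eq:good} still holds with $O((\log N)^4)$ in place of
$O(1)$.

The proportion of the embeddings that send $j_C$ to a given conjugate is
$1/[\Q(j_C):\Q]$, and this is $O(N^{-1/3})$ by Lemma~\ref{lem:degree}. So the
proportion of exceptional embeddings is $O(N^{1/4-1/3})=O(N^{-1/12})$.
Averaging over $\sigma$ gives
\[
  \mu(x)\ge3\log N-O(1)-O\bigl(N^{-1/12}(\log N)^4\bigr)=3\log N-O(1).
\]
With Proposition~\ref{prop:disc} we conclude that
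\[
  \mu(j_C-\alpha)=\mu(x)-\mu(\Delta_C)\ge2\log N-O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:unit} and~\ref{thm:translate}]
Suppose that $E$ is isogenous to $E_0$ and that $j(E)-\alpha$ is a unit. Then
$j(E)$ is an algebraic integer. Factoring an isogeny $E\to E_0$ into steps of
prime degree, we see from Lemma~\ref{lem:classical} that $j(E_0)$ is an
algebraic integer too.

Let $E_0\to E$ be an isogeny of minimal degree $N$. Its kernel is cyclic, since
otherwise the isogeny would factor through multiplication by a prime.
Theorem~\ref{thm:norm} gives
\[
  0=\mu(j(E)-\alpha)\ge2\log N-\kappa ,
\]
so $N\le e^{\kappa/2}$. The curve $E_0$ has at most $N^2$ cyclic subgroups of
order $N$, so at most $e^{3\kappa/2}$ values $j(E)$ occur. This proves
Theorem~\ref{thm:translate}. Taking $\alpha=j(e^{2\pi i/3})=0$ gives
Theorem~\ref{thm:unit}.
\end{proof}

\end{document}
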